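\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\cop}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\rh}{\rightharpoonup}
\newcommand{\lh}{\leftharpoonup}

\begin{document}

\title[Radford's formula without cointegrals]{Radford's formula for quasi-Hopf algebras without cointegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Hausser--Nill formula for the fourth power of the antipode directly from the axioms of a quasi-Hopf algebra, over a commutative ring and with the conjugating element in explicit form. The proof rests on one equation, found by applying a Galois map to left multiplication by $\beta$. Quasi-Hopf bimodules and cointegrals are not used.
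\end{abstract}
\maketitle

The quasi-Hopf algebras of Drinfel'd \cite{D} are coassociative only up to conjugation, so their duals need not be associative. This obstructs the usual proofs of Radford's formula for the fourth power of the antipode \cite{R}, which start from an integral in the dual. Hausser and Nill \cite{HN} replace that integral by a cointegral. To construct it they prove a structure theorem for quasi-Hopf bimodules and use Drinfel'd's twist to make $H^*$ such a bimodule. For a finite-dimensional $H$ over a field, with modular augmentation $\mu$ and comodulus $u$, they obtain
\[
S^2\circ S_\mu^2=\Ad_{u^{-1}},\qquad\text{where } S_\mu(a)=S(a)\lh\mu .
\]

Kadison \cite[Theorem 3.3]{K} extends this to QFH-algebras, the finite projective quasi-Hopf algebras over a commutative ring whose left integrals are free of rank one. His last step, a comparison of two Nakayama automorphisms, is short. However, the Nakayama automorphism and the dual bases it uses are imported from the cointegral theory of \cite{HN}, by way of two results of Bulacu and Caenepeel \cite{BC}. The later treatment \cite{BC2} also rests on cointegrals. The categorical proofs \cite{ENO,FSS} use finite tensor categories over a field and give an isomorphism of functors, from which the element $u$ must still be extracted.

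Here we prove Kadison's theorem without this apparatus. In Section~1 we go from the axioms to Eq.~\eqref{key}, which shows that $H$ is a Frobenius algebra. In \cite[Section 3]{BC2} a form of this equation is deduced from cointegral theory and the known Nakayama automorphism. The simplification comes from reversing that order: the equation has a direct proof of a few lines, and in Section~2 both the Nakayama automorphism and the formula (Theorem~\ref{main}) are read off from it. The same equation identifies our $u$ with the one in \cite{K} (Proposition~\ref{coords}). Drinfel'd's twist is quoted only for that identification, since it enters the definition used there. Section~3 is not needed for the main theorem. It removes the hypothesis on integrals and recovers Kadison's theorem on subalgebras.

\section{Preliminaries on antipodes and integrals}

Throughout, $k$ is a commutative ring and $H$ is a $k$-algebra which is finitely generated and projective over $k$. For $\phi\in H^*=\Hom_k(H,k)$ we write $(a\rh\phi)(h)=\phi(ha)$ and $(\phi\lh a)(h)=\phi(ah)$. A surjection between finite projective $k$-modules of equal local ranks, such as $H$ and $H^*$, is bijective, because locally it is a square matrix with a right inverse.

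We assume that $H$ is a \textit{quasi-Hopf algebra}. Thus we have algebra maps $\cop:H\to H\ot H$ and $\eps:H\to k$ obeying the counit laws, an anti-automorphism $S$, elements $\alpha,\beta\in H$, and a unit
\[
\Phi=X^1\ot X^2\ot X^3=Y^1\ot Y^2\ot Y^3,\qquad \Phi^{-1}=x^1\ot x^2\ot x^3 .
\]
Summation signs are omitted from all tensors, and $\cop(a)=a_{(1)}\ot a_{(2)}$. The axioms are $(\id\ot\eps\ot\id)(\Phi)=1\ot1$ and
\begin{gather}
\Phi\,(\cop\ot\id)(\cop(a))=(\id\ot\cop)(\cop(a))\,\Phi,\label{coass}\\
(1\ot\Phi)(\id\ot\cop\ot\id)(\Phi)(\Phi\ot1)=(\id\ot\id\ot\cop)(\Phi)(\cop\ot\id\ot\id)(\Phi),\label{pent}\\
S(a_{(1)})\alpha a_{(2)}=\eps(a)\alpha,\qquad a_{(1)}\beta S(a_{(2)})=\eps(a)\beta,\label{anti}\\
X^1\beta S(X^2)\alpha X^3=1=S(x^1)\alpha x^2\beta S(x^3).\label{zig}
\end{gather}
Applying $\eps$ to the first two or the last two factors of \eqref{pent} shows that the units $(\eps\ot\id\ot\id)(\Phi)$ and $(\id\ot\id\ot\eps)(\Phi)$ are idempotent, hence equal to $1\ot1$. Then \eqref{zig} and \eqref{anti} give $\eps(\alpha)\eps(\beta)=1$ and $\eps\circ S=\eps$. As usual we rescale so that $\eps(\alpha)=\eps(\beta)=1$.

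We need two standard elements, called $q_R$ and $p_R$ in \cite{HN}, and three of their standard properties:
\[
q=X^1\ot S^{-1}(\alpha X^3)X^2,\qquad p=x^1\ot x^2\beta S(x^3).
\]

\begin{lemma}\label{pq}
For all $a\in H$,
\begin{align}
q^1a_{(1,1)}\ot S(q^2a_{(1,2)})a_{(2)}&=aq^1\ot S(q^2),\label{q}\\
\cop(a_{(1)})\,p\,(1\ot S(a_{(2)}))&=p\,(a\ot1),\label{p}\\
\cop(q^1)\,p\,(1\ot S(q^2))&=1\ot1.\label{qp}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{q}, apply $b\ot c\ot d\mapsto b\ot S(c)\alpha d$ to \eqref{coass} and use \eqref{anti}. For \eqref{p}, multiply \eqref{coass} by $\Phi^{-1}$ on the left and on the right, apply $b\ot c\ot d\mapsto b\ot c\beta S(d)$, and use \eqref{anti}.

The left side of \eqref{qp} is the image under $b\ot c\ot d\ot e\mapsto b\ot c\beta S(d)\alpha e$ of
\[
(\cop\ot\id\ot\id)(\Phi)(\Phi^{-1}\ot1)=(\id\ot\id\ot\cop)(\Phi^{-1})(1\ot\Phi)(\id\ot\cop\ot\id)(\Phi).
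\]
By \eqref{anti} and \eqref{zig}, the image of the right side is
\[
x^1X^1\ot x^2Y^1X^2_{(1)}\beta S(x^3_{(1)}Y^2X^2_{(2)})\alpha x^3_{(2)}Y^3X^3=1\ot Y^1\beta S(Y^2)\alpha Y^3=1\ot1.\qedhere
\]
\end{proof}

For a left $H$-module $M$, define linear endomorphisms of $H\ot M$ by
\[
\Gamma(h\ot m)=\cop(h)\,p\,(1\ot m),\qquad
\Gamma'(h\ot m)=q^1h_{(1)}\ot S(q^2h_{(2)})m .
\]
These are versions of the Galois map of a Hopf algebra and its inverse. Such maps go back to \cite{D}. Over a field, Schauenburg \cite{S1} combines them with the Krull--Schmidt theorem to prove that $H\cong H^*$.

\begin{lemma}\label{galois}
We have $\Gamma\Gamma'=\id$, and $\Gamma'(\cop(a)z)=(a\ot1)\Gamma'(z)$ for $a\in H$ and $z\in H\ot M$.
\end{lemma}

\begin{proof}
By \eqref{p} and \eqref{qp},
\begin{align*}
\Gamma\Gamma'(h\ot m)&=\cop(q^1)\cop(h_{(1)})\,p\,(1\ot S(h_{(2)})S(q^2)m)\\
&=\cop(q^1)\,p\,(h\ot S(q^2)m)=h\ot m .
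\end{align*}
By \eqref{q},
\begin{align*}
\Gamma'(a_{(1)}h\ot a_{(2)}m)&=q^1a_{(1,1)}h_{(1)}\ot S(h_{(2)})S(q^2a_{(1,2)})a_{(2)}m\\
&=(a\ot1)\Gamma'(h\ot m).\qedhere
\end{align*}
\end{proof}

\subsection{A direct construction of the Frobenius homomorphism}

A \textit{left integral} is an element $t$ with $at=\eps(a)t$ for all $a\in H$. Until Section~3 we assume that $H$ is a \textit{QFH-algebra}: the $k$-module of left integrals has a basis consisting of one element $t$. For $w\in H\ot H$ put
\[
B(w)=w^1\beta S(w^2),\qquad T_w=w\,\cop(t)\,p,\qquad T=T_q .
\]
Note that $B(q)=1$ by \eqref{zig}.

\begin{prop}\label{keyprop}
There is $\lambda\in H^*$ such that, for all $w\in H\ot H$ and $h\in H$,
\begin{equation}\label{key}
T_w^1\,\lambda\bigl(S(T_w^2)h\bigr)=B(w)\,h .
\end{equation}
\end{prop}

\begin{proof}
Take $M=H^*$ with the left action $a\cdot\phi=\phi\lh S(a)$. Then $H\ot M=\End_k(H)$, and $H\ot H$ acts on it by $(wF)(h)=w^1F(S(w^2)h)$.

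Let $L\in\End_k(H)$ be left multiplication by $\beta$. Then $wL$ is left multiplication by $B(w)$, and so $\cop(a)L=\eps(a)L$ by \eqref{anti}. By Lemma~\ref{galois}, $P=\Gamma'(L)$ satisfies $aP(h)=\eps(a)P(h)$. Its values are thus left integrals, which means that $P=t\ot\lambda$ for some $\lambda\in H^*$. Hence
\[
L=\Gamma(P)=\cop(t)\,p\,(1\ot\lambda).
\]
Act by $w$ and evaluate at $h$.
\end{proof}

Written in dual bases, $P$ is the projection of Van Daele and Panaite--Van Oystaeyen \cite{VD,PO}. The case $w=q$ of \eqref{key} is one half of \cite[Theorem 2.2]{BC}.

\begin{cor}\label{frob}
The map $\theta:H^*\to H$, $\theta(\phi)=T^1\phi(S(T^2))$, is an isomorphism of left $H$-modules with inverse $h\mapsto h\rh\lambda$.
\end{cor}

\begin{proof}
Eq.~\eqref{key} with $w=q$ says that $\theta(h\rh\lambda)=h$. So $\theta$ is surjective, hence bijective. It is left $H$-linear because its inverse is.
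\end{proof}

In particular $\lambda=\theta^{-1}(1)$, which is the definition of $\lambda$ in \cite{K}.

\section{The Nakayama automorphism and Radford's formula}

Since $ta$ is again a left integral, the equation $ta=\mu(a)t$ defines an algebra map $\mu:H\to k$, the \textit{modular augmentation}. Write
\[
a\lh\mu=\mu(a_{(1)})a_{(2)},\qquad S_\mu(a)=S(a)\lh\mu,\qquad \nu(a)=S^2(a\lh\mu).
\]
Thus $\nu=S^2S_\mu S^{-1}$.

\begin{lemma}\label{naka}
For $a,h\in H$ and $\phi\in H^*$,
\[
\theta(\phi)\,a=\theta(\phi\lh\nu(a)),\qquad \lambda(ha)=\lambda(\nu(a)h).
\]
\end{lemma}

\begin{proof}
Multiply \eqref{p} on the left by $q\cop(t)$ (cf.\ \cite[Section 3]{BC2}):
\[
T(a\ot1)=q\,\cop(ta_{(1)})\,p\,(1\ot S(a_{(2)}))=T\bigl(1\ot S(a\lh\mu)\bigr).
\]
Applying $\id\ot(\phi\circ S)$ gives the first equation. For $\phi=\lambda$ it reads $\theta(\lambda\lh\nu(a))=a$, so $\lambda\lh\nu(a)=a\rh\lambda$ by Corollary~\ref{frob}.
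\end{proof}

The \textit{comodulus} of $H$ is the element
\[
u=\lambda(T^2)\,S^{-1}(T^1).
\]

\begin{theorem}[Hausser--Nill, Kadison]\label{main}
In a QFH-algebra the comodulus $u$ is invertible, and
\begin{equation}\label{radford}
(S^2\circ S_\mu^2)(a)=u^{-1}au\qquad(a\in H).
\end{equation}
\end{theorem}

\begin{proof}
Put $\lambda'=\lambda\circ S^{-1}$, so that $\theta(\lambda')=S(u)$. The second equation of Lemma~\ref{naka} gives $\lambda'(bh)=\lambda'(h\,S\nu S^{-1}(b))$, that is,
\begin{equation}\label{prime}
\lambda'\lh b=S\nu S^{-1}(b)\rh\lambda' .
\end{equation}
By the first equation of that lemma, \eqref{prime}, and the left linearity of $\theta$,
\[
S(u)S(a)=\theta\bigl(\lambda'\lh\nu S(a)\bigr)=\theta\bigl(S\nu S^{-1}\nu S(a)\rh\lambda'\bigr)=S\nu S^{-1}\nu S(a)\,S(u).
\]
Now $\nu S^{-1}\nu S=S^2S_\mu^2$, so applying $S^{-1}$ gives $au=u\,S^2S_\mu^2(a)$.

From $H^*=H\rh\lambda$ we get $H^*=\lambda'\lh H$, and hence $H^*=H\rh\lambda'$ by \eqref{prime}. Applying $\theta$ gives $H=HS(u)$, so $H=uH$. Left multiplication by $u$ is therefore surjective, hence bijective, and $u$ is a unit.
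\end{proof}

It remains to check that $u$ is the element which \cite{K} writes in the coordinates of Hausser and Nill. Let $\Sigma$ be the anti-automorphism $a\ot b\mapsto S(b)\ot S(a)$ of $H\ot H$, and put
\begin{align*}
\gamma&=\bigl(S(x^1X^2)\alpha x^2\ot S(X^1)\alpha x^3\bigr)\,\cop(X^3),\\
\delta&=\cop(X^1)\,\bigl(x^1\beta S(X^3)\ot x^2\beta S(X^2x^3)\bigr).
\end{align*}
Drinfel'd's theorem on the twist (\cite{D}; displayed in this form in \cite[Section 2]{BC2}) states that
\[
f=\Sigma(\cop(x^1))\,\gamma\,\cop(x^2\beta S(x^3))\quad\text{has inverse}\quad
f^{-1}=\cop(S(x^1)\alpha x^2)\,\delta\,\Sigma(\cop(x^3)),
\]
and that $f\cop(S(a))=\Sigma(\cop(a))f$ for all $a\in H$. The notation of \cite{HN,K} is then
\[
U=f^{-1}\Sigma(q),\qquad V=\Sigma^{-1}(fp),\qquad h_{\overline{(1)}}\ot h_{\overline{(2)}}=V\cop(h)U .
\]

\begin{prop}\label{coords}
Let $r=S^{-1}(t)$ and $\psi=\lambda\circ S$. Then $V\cop(r)U=S^{-1}(T^2)\ot S^{-1}(T^1)$. Consequently $u=\psi(r_{\overline{(1)}})\,r_{\overline{(2)}}$.
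\end{prop}

\begin{proof}
We have $\Sigma(V\cop(r)U)=\Sigma(U)f\cop(t)p=T_w$ for $w=\Sigma(U)f$, and we must show that $T_w=T$. Every functional on $H$ has the form $\lambda(S(-)h)$, so by \eqref{key} the tensor $T_w$ depends only on $B(w)$. It suffices to prove $B(w)=1$.

For $v\in H\ot H$ put $A(v)=S(v^1)\alpha v^2$. By \eqref{anti}, $B(v\cop(a))=\eps(a)B(v)$ and $A(\cop(a)v)=\eps(a)A(v)$. With \eqref{zig}, these give the well-known values
\begin{align*}
B(f)&=B(\gamma)=S(x^1)\alpha x^2\beta S(\alpha x^3)=S(\alpha),\\
A(f^{-1})&=A(\delta)=S(x^1\beta)\alpha x^2\beta S(x^3)=S(\beta).
\end{align*}
Therefore $A(U)=S^2(q^2)S(\beta)S(q^1)=S(B(q))=1$, and
\[
B(w)=S(U^2)S(\alpha)S^2(U^1)=S(A(U))=1.\qedhere
\]
\end{proof}

This completes the proof of \cite[Theorem 3.3]{K}.

\section{Non-free integrals and quasi-Hopf subalgebras}

We close with two further uses of Lemma~\ref{galois}. Both rest on the remark that $\Gamma$ and $\Gamma'$ are mutually inverse when $M$ is finite projective over $k$, since $\Gamma$ is surjective. The first assertion below is essentially \cite[Theorem 2.2]{BC}. It shows that the QFH hypothesis always holds over a field.

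\begin{theorem}
Let $H$ be any finite projective quasi-Hopf algebra over $k$. Its module $I$ of left integrals is finite projective of rank one, so $sa=\mu(a)s$ for $s\in I$ still defines $\mu$. Let $u$ be the image of $P=\Gamma'(L)\in H\ot H^*$ under
\[
h\ot\phi\mapsto\phi(q^2h_{(2)}p^2)\,S^{-1}(q^1h_{(1)}p^1).
\]
Then $u$ is invertible and \eqref{radford} holds.
\end{theorem}

\begin{proof}
Let $D$ consist of the $F\in\End_k(H)$ with $\cop(a)F=\eps(a)F$ for all $a$. By Lemma~\ref{galois}, $\Gamma'$ maps $D$ isomorphically onto $\Hom_k(H,I)=I\ot H^*$.

Let $F\in D$ and $G=qF$. By \eqref{q}, $aG(h)=G(ah)$. The equation $\Gamma'\Gamma(1\ot1)=1\ot1$ for $M=H$ reads $q^1p^1_{(1)}\ot S(q^2p^1_{(2)})p^2=1\ot1$, whence
\[
F(h)=q^1p^1_{(1)}F\bigl(S(q^2p^1_{(2)})p^2h\bigr)=G(\eps(p^1)p^2h)=\beta h\,G(1).
\]
Conversely, for $b\in H$ the map $F(h)=\beta hb$ lies in $D$ and has $(qF)(1)=b$. Thus $I\ot H^*\cong D\cong H$. As $k\eps$ is a direct summand of $H^*$, the module $I$ is finite projective, and comparing ranks shows that it has rank one.

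The constructions of $I$, $\mu$ and $u$ commute with localization. Over a local ring $H$ is a QFH-algebra and $P=t\ot\lambda$, so $u$ is its comodulus. The remaining assertions therefore follow from Theorem~\ref{main}.
\end{proof}

A \textit{QFH-subalgebra pair} $K\subseteq H$ consists of a QFH-algebra $H$ and a subalgebra $K$ that is $k$-pure, stable under $\cop$ and $S$, and a QFH-algebra with its own $\Phi_K,\alpha_K,\beta_K$. In each of the two algebras put $\psi=\lambda\circ S$ and $\rho=S\circ S_\mu$. Then $\rho$ is an automorphism by \eqref{radford}, and $\psi(ah)=\psi(h\rho(a))$ by Lemma~\ref{naka}.

The next result is \cite[Theorem 3.4]{K}, proved there from Schauenburg's freeness theorem \cite{S2}. Only projectivity is needed, and we get it from a dimension count in the manner of Nichols and Zoeller \cite{NZ}; compare \cite[Theorem 2.5]{EO}.

\begin{theorem}[Kadison]
A QFH-subalgebra pair $K\subseteq H$ is a $\sigma$-Frobenius extension for $\sigma=\rho_K^{-1}\circ\rho_H|_K$. That is, $H_K$ is finite projective and $H\cong\Hom(H_K,{}_\sigma K_K)$ as $K$-$H$-bimodules.
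\end{theorem}

\begin{proof}
The automorphism $\rho_H$ maps $K$ into $K$. It induces a surjective, hence injective, endomorphism of the finite $k$-module $H/K$, so it maps $K$ onto $K$.

Since $\psi_K$ is a Frobenius homomorphism, $F\mapsto\psi_K\circ F$ is a bijection
\begin{equation}\label{adj}
\Hom(H_K,K_K)\longrightarrow H^*.
\end{equation}
Let $E$ correspond to $\psi_H$. Then $h\mapsto E(h\,-)$ is a right $H$-linear bijection from $H$ to $\Hom(H_K,K_K)$. For $y\in K$ and $h\in H$,
\[
\psi_K(E(yh))=\psi_H(h\rho_H(y))=\psi_K(E(h)\rho_H(y))=\psi_K(\sigma(y)E(h)).
\]
Hence $E(yh)=\sigma(y)E(h)$ by \eqref{adj}, and the bijection is a bimodule map.

For projectivity, first let $k$ be a field and $n=\dim H$. Give tensor products of left modules the diagonal action. By Lemma~\ref{galois}, $H\ot H\cong H^n$. The same lemma, applied to $K$ and to its coopposite quasi-Hopf algebra, shows that $K\ot M$ and $M\ot K$ are free for every finite-dimensional $K$-module $M$. Write ${}_KH=Q\oplus N$, where $Q$ is projective and $N$ has no nonzero projective summand. The Frobenius algebra $K$ is self-injective, so it is a summand of ${}_KH$ and $\dim N<n$. Now
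\[
Q^n\oplus N^n\cong H\ot H\cong(\text{a projective module})\oplus(N\ot N).
\]
By Krull--Schmidt, $N^n$ is a summand of $N\ot N$. Thus $n\dim N\le(\dim N)^2$, which forces $N=0$. So ${}_KH$ is projective, and applying $S$ shows that $H_K$ is too.

For general $k$, choose a surjection $\pi:K^m\to H$ of right $K$-modules and a maximal ideal $\mathfrak m$ of $k$. By purity and the field case, $\pi$ has a section modulo $\mathfrak m$. Functionals on $H/\mathfrak mH$ lift to $H$, so by \eqref{adj} and its analogue over $k/\mathfrak m$, this section lifts to a $K$-linear map $s:H\to K^m$. By Nakayama's lemma $\pi s$ is an automorphism of $H_{\mathfrak m}$, so $H_{\mathfrak m}$ is projective over $K_{\mathfrak m}$. Finally, $H_K$ is finitely presented because $\pi$ splits over $k$. Being locally projective, it is projective.
\end{proof}

\end{document}
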